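\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\reyn}{\boldsymbol{\sigma}}
\newcommand{\vm}{\overline{\mathbf{v}}}
\newcommand{\fm}{\overline{\mathbf{f}}}
\newcommand{\zm}{\overline{z}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
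\newcommand{\flux}{\overline{\dual{\bff'}{\bv'}}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\bf On the Reynolds time-averaged equations for Leray--Hopf weak
  solutions: a short proof without a uniform energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Berselli and Lewandowski on the 3D
  Navier--Stokes equations with a time dependent source term. Along
  sub-sequences, the long-time averages of a Leray--Hopf weak solution solve the
  Reynolds equations, and the turbulent dissipation does not exceed the work of
  the Reynolds stress plus the flux of the fluctuating force. The uniform bound
  on the kinetic energy, on which the original proof is built, turns out to be
  unnecessary: the energy inequality on $[0,t]$ and one application of weak
  compactness are enough. The argument covers all forces bounded in quadratic
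  time mean.

  In the last section we show by examples that for such forces the energy may be
  unbounded, and that the Reynolds stress need not be dissipative.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary $\Gamma$, and
let $\nu>0$. We are concerned with the incompressible Navier--Stokes equations
(NSE) for a velocity $\bv$ and a pressure $p$,
\begin{equation}
  \label{eq:NSE}
  \left\{
    \begin{aligned}
      \bv_t+(\bv\cdot\nabla)\,\bv-\nu\Delta\bv+\nabla p&=\bff
      &&\text{in }]0,+\infty[\times\Omega,\\
      \nabla\cdot\bv&=0&&\text{in }]0,+\infty[\times\Omega,\\
      \bv&=\mathbf{0}&&\text{on }]0,+\infty[\times\Gamma,\\
      \bv(0)&=\bv_0&&\text{in }\Omega,
    \end{aligned}
  \right.
\end{equation}
and with the behavior for large $t$ of the time averages
\begin{equation*}
  M_t(\psi):=\frac1t\int_0^t\psi(s)\,ds.
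\end{equation*}
Following O.~Reynolds~\cite{Rey}, one splits $\bv$ into a mean flow $\vm$ and a
fluctuation $\bv'$. The mean flow is expected to solve the steady NSE with an
extra stress $\reyn=\overline{\bv'\otimes\bv'}$, and eddy viscosity models
presuppose that this stress takes energy from it.

For a steady force, C.~Foias~\cite[Sec.~8]{Foi} justified this picture through
stationary statistical solutions, and showed that the work of $\reyn$ on $\vm$
dominates the turbulent dissipation. R.~Lewandowski~\cite{Lew} later obtained the
Reynolds equations and the sign of this work by passing to the limit directly in
the equation for $M_t(\bv)$, under regularity assumptions on $\Omega$ and $\bff$.

L.~C.~Berselli and R.~Lewandowski~\cite{BL} removed these assumptions and allowed
time dependent forces which are uniformly locally square integrable. Their proof
starts from a bound on $\sup_{t\ge0}\|\bv(t)\|$, obtained for Galerkin
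approximations by an induction over unit time intervals. It continues with an
extraction for each averaged quantity, and then identifies the limit of the
convective term in terms of $\reyn$. The bound can also be derived from
Gronwall's lemma, as is usual for non-autonomous attractors~\cite{CV}, and the
later account of the steady case in~\cite[Sec.~3]{BIKL} starts from an estimate
of that type.

The purpose of this paper is to prove the theorem of~\cite[Sec.~2.2]{BL} on
long-time averages, with all its conclusions, by a shorter route. It rests on two
observations.

\smallskip

\noindent i) \emph{The kinetic energy need not be bounded.} The value $\bv(t)$
enters the averaged momentum equation only through $\bv(t)/t$, and it enters the
averaged energy inequality with a favorable sign. Hence $\|\bv(t)\|=o(t)$ is all
that is required, and Young's inequality gives $\|\bv(t)\|=O(\sqrt t)$ at once.

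\smallskip

\noindent ii) \emph{There is only one quadratic quantity to average.} The
momentum flux $\bv\otimes\bv$, the dissipation and the power of the force are the
components of one bounded quadratic map of the pair $(\bv,\bff)$. We measure
$\bv\otimes\bv$ in $W^{1,3/2}_0$, where the divergence is a bounded operator with
values in $L^{3/2}$. A single extraction then produces every limit in the
theorem, and the convective term needs no separate treatment.

\smallskip

The individual ingredients are classical. The linear bound on the energy is used,
for example, in~\cite{Con} and~\cite{CJL} in the study of the mean dissipation
rate. Lemma~\ref{lem:rule} is the familiar formula for a covariance, which appears
among the Reynolds rules in~\cite[Sec.~4]{BL}. Passing to the limit in the
equation for $M_t(\bv)$ is the approach of~\cite{Lew}. The last steps, namely
subtracting the energy balance of the mean flow and estimating the flux by the
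Cauchy--Schwarz inequality, are as in~\cite{BL}. No result of these papers is used
in the proof. The ensemble averages of~\cite[Sec.~6]{BL} are not discussed here.

\medskip

\noindent\textbf{Plan of the paper.} The theorem is stated in
Sec.~\ref{sec:main}. In Sec.~\ref{sec:NSE} we recall the notion of weak solution
and derive the one estimate we need. Sec.~\ref{sec:rule} contains the compactness
lemma and Sec.~\ref{sec:proof} the proof of the theorem. Two examples, on which
the proof does not depend, are given in Sec.~\ref{sec:examples}.

\section{Main result}
\label{sec:main}

The spaces $H$, $V$ and the notion of weak solution are those of~\cite{BL}; they
are recalled in Sec.~\ref{sec:NSE}.

\subsection{On the source term}

We assume that $\bff\in L^2(0,T;V')$ for all $T>0$ and that
\begin{equation}
  \label{eq:force}
  K:=\sup_{t\ge1}M_t\big(\|\bff\|_{V'}^2\big)<+\infty.
\end{equation}
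The hypotheses of~\cite{BL} are expressed by integrals over unit intervals. To
compare them with ours, note that for $\psi\ge0$ and $t\ge1$, with integer part
$[t]$,
\begin{equation}
  \label{eq:windows}
  M_t(\psi)\le\frac{2}{[t]+1}\sum_{k=0}^{[t]}\int_k^{k+1}\psi(s)\,ds.
\end{equation}
Thus~\eqref{eq:force} holds for every $\bff$ in the class $L^2_{uloc}(\R_+;V')$
of~\cite{BL}, which is defined by
$\sup_{t\ge0}\int_t^{t+1}\|\bff\|_{V'}^2\,ds<+\infty$. Likewise,
by~\eqref{eq:windows} and Ces\`aro's theorem, the additional condition
$\int_t^{t+1}\|\bff-\widetilde\bff\|_{V'}^2\,ds\to0$ of~\cite{BL} implies the
hypothesis of item~vi) below.

\subsection{Long-time averaging}

\begin{theorem}
  \label{thm:main}
  Let $\bv_0\in H$, let $\bff$ satisfy~\eqref{eq:force}, and let $\bv$ be any
  global weak solution to~\eqref{eq:NSE}. Every sequence of times going to
  $+\infty$ has a sub-sequence $\{t_n\}$ for which there are
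  \begin{equation*}
    \vm\in V,\qquad \fm\in V',\qquad \bB\in L^{3/2}(\Omega)^3,\qquad
    \reyn\in W^{1,3/2}_0(\Omega)^9\subset L^3(\Omega)^9,
  \end{equation*}
  and real numbers $\varepsilon\ge0$ and $\flux$, with the following properties,
  where $\bv':=\bv-\vm$ and $\bff':=\bff-\fm$.
  \begin{enumerate}[i)]
  \item As $n\to\infty$,
    \begin{align*}
      &M_{t_n}(\bv)\wto\vm&&\text{in }V,\\
      &M_{t_n}(\bff)\wto\fm&&\text{in }V',\\
      &M_{t_n}\big((\bv\cdot\nabla)\,\bv\big)\wto\bB&&\text{in }L^{3/2}(\Omega)^3,\\
      &M_{t_n}(\bv'\otimes\bv')\wto\reyn
        &&\text{in }W^{1,3/2}_0(\Omega)^9\text{ and in }L^3(\Omega)^9,
    \end{align*}
    while $\nu M_{t_n}(\|\nabla\bv'\|^2)\to\varepsilon$,
    $M_{t_n}(\dual{\bff'}{\bv'})\to\flux$, and
    \begin{equation*}
      M_{t_n}(\dual{\bff}{\bv})\to\dual{\fm}{\vm}+\flux.
    \end{equation*}
  \item The mean flow is a weak solution of the Reynolds equations
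    \begin{equation}
      \label{eq:R}
      \left\{
        \begin{aligned}
          (\vm\cdot\nabla)\,\vm-\nu\Delta\vm+\nabla\overline p+\nabla\cdot\reyn&=\fm
          &&\text{in }\Omega,\\
          \nabla\cdot\vm&=0&&\text{in }\Omega,\\
          \vm&=\mathbf{0}&&\text{on }\Gamma.
        \end{aligned}
      \right.
    \end{equation}
  \item The field $\bF:=\bB-(\vm\cdot\nabla)\,\vm$ equals $\nabla\cdot\reyn$ in
    $L^{3/2}(\Omega)^3$, hence in the sense of distributions.
  \item The mean flow satisfies
    $\nu\|\nabla\vm\|^2+(\bF,\vm)=\dual{\fm}{\vm}$.
  \item The turbulent dissipation satisfies
    \begin{equation*}
      \varepsilon=\nu\,\overline{\|\nabla\bv'\|^2}\le(\nabla\cdot\reyn,\vm)+\flux.
    \end{equation*}
  \item If $M_t(\|\bff-\widetilde\bff\|_{V'}^2)\to0$ as $t\to+\infty$ for some
    $\widetilde\bff\in V'$, then $\fm=\widetilde\bff$ and $\flux=0$. The Reynolds
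    stress is then dissipative: $0\le\varepsilon\le(\nabla\cdot\reyn,\vm)$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The theorem of~\cite{BL} is the case $\bff\in L^2_{uloc}(\R_+;V')$, with
  $\reyn$ regarded as an element of $L^3(\Omega)^9$.
\end{remark}

\section{Navier--Stokes equations with source terms bounded in the mean}
\label{sec:NSE}

\subsection{Functional setting}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and
$(\cdot,\cdot)$ for the integral over $\Omega$ of a scalar product. Let
$\mathcal V$ be the space of divergence-free fields in $\mathcal D(\Omega)^3$.
Its closure in $L^2(\Omega)^3$ is $H$, and its closure in $H^1_0(\Omega)^3$ is
\begin{equation*}
  V=\{\bu\in H^1_0(\Omega)^3:\ \nabla\cdot\bu=0\},
\end{equation*}
see~\cite[Ch.~I, Sec.~2]{GR}. We give $V$ the norm $\|\nabla\bu\|$ and its dual
$V'$ the dual norm, and denote the pairing by $\dual{\cdot}{\cdot}$.

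The space $W:=W^{1,3/2}_0(\Omega)^9$ is reflexive. The Sobolev inequalities give
$V\hookrightarrow L^6(\Omega)^3$ and $W\hookrightarrow L^3(\Omega)^9$. For
$\bu,\bw\in\mathcal V$, by the product rule and H\"older's inequality,
\begin{equation}
  \label{eq:product}
  \|\nabla(\bu\otimes\bw)\|_{3/2}\le\|\nabla\bu\|\,\|\bw\|_6+\|\bu\|_6\,\|\nabla\bw\|
  \le C\|\nabla\bu\|\,\|\nabla\bw\|.
\end{equation}
By density, $\otimes$ is a bounded bilinear map $V\times V\to W$, and the
identities
\begin{equation}
  \label{eq:identities}
  \nabla\cdot(\bu\otimes\bu)=(\bu\cdot\nabla)\,\bu,\qquad
  \big((\bu\cdot\nabla)\,\bu,\bu\big)=0
\end{equation}
extend from $\mathcal V$ to $V$. Time averages are Bochner integrals, so $M_t$
commutes with bounded linear maps.

\subsection{Weak solutions}

\begin{definition}
  A global weak solution to~\eqref{eq:NSE} is a weakly continuous function
  $\bv:[0,+\infty[\,\to H$, belonging to $L^2(0,T;V)\cap L^\infty(0,T;H)$ for all
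  $T>0$, such that $\|\bv(t)-\bv_0\|\to0$ as $t\to0^+$ and, in
  $\mathcal D'(0,+\infty)$,
  \begin{gather*}
    \frac{d}{dt}(\bv,\bphi)-(\bv\otimes\bv,\nabla\bphi)+\nu(\nabla\bv,\nabla\bphi)
    =\dual{\bff}{\bphi}\qquad\forall\,\bphi\in\mathcal V,\\
    \frac12\frac{d}{dt}\|\bv\|^2+\nu\|\nabla\bv\|^2\le\dual{\bff}{\bv}.
  \end{gather*}
\end{definition}

Integrating over $[0,t]$ and dividing by $t$, we obtain for all $t>0$ and
$\bphi\in\mathcal V$
\begin{gather}
  \label{eq:momentum}
  \nu\big(\nabla M_t(\bv),\nabla\bphi\big)
  +\big(\nabla\cdot M_t(\bv\otimes\bv),\bphi\big)
  =\dual{M_t(\bff)}{\bphi}+\frac{(\bv_0-\bv(t),\bphi)}{t},\\
  \label{eq:energy}
  \frac{\|\bv(t)\|^2}{2t}+\nu M_t\big(\|\nabla\bv\|^2\big)
  \le\frac{\|\bv_0\|^2}{2t}+M_t\big(\dual{\bff}{\bv}\big).
\end{gather}
Indeed, $(\bv,\bphi)$ is continuous and its derivative is integrable on $[0,t]$,
which gives~\eqref{eq:momentum}. For~\eqref{eq:energy}, the function
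$E(t):=\frac12\|\bv(t)\|^2+\int_0^t(\nu\|\nabla\bv\|^2-\dual{\bff}{\bv})\,ds$ has
a non-positive distributional derivative and tends to $\frac12\|\bv_0\|^2$ as
$t\to0^+$. Hence $E\le\frac12\|\bv_0\|^2$ almost everywhere. Since $\bv$ is weakly
continuous, $E$ is lower semicontinuous, and the inequality holds everywhere.

From now on we use only~\eqref{eq:momentum} and~\eqref{eq:energy}. In particular,
the energy inequality is never restarted from a positive time.

\subsection{The a priori estimate}

Inserting
$\dual{\bff}{\bv}\le\frac\nu2\|\nabla\bv\|^2+\frac1{2\nu}\|\bff\|_{V'}^2$
into~\eqref{eq:energy} gives
\begin{equation}
  \label{eq:estimate}
  \frac{\|\bv(t)\|^2}{t}+\nu M_t\big(\|\nabla\bv\|^2\big)\le\|\bv_0\|^2+\frac K\nu
  \qquad\forall\,t\ge1.
\end{equation}

\section{Reynolds decomposition of a quadratic quantity}
\label{sec:rule}

\begin{lemma}
  \label{lem:rule}
  Let $X,Y$ be reflexive Banach spaces and let $b:X\times X\to Y$ be bounded and
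  bilinear. Let $z:\R_+\to X$ be strongly measurable, with
  $\sup_{t\ge1}M_t(\|z\|_X^2)<+\infty$. Every sequence of times going to $+\infty$
  has a sub-sequence $\{t_n\}$ such that, for some $\zm\in X$ and $r\in Y$, and
  with $z':=z-\zm$,
  \begin{equation*}
    M_{t_n}(z)\wto\zm,\qquad
    M_{t_n}\big(b(z',z')\big)\wto r,\qquad
    M_{t_n}\big(b(z,z)\big)\wto b(\zm,\zm)+r.
  \end{equation*}
\end{lemma}

\begin{proof}
  We have $\|M_t(z)\|_X^2\le M_t(\|z\|_X^2)$ and
  $\|M_t(b(z,z))\|_Y\le\|b\|\,M_t(\|z\|_X^2)$. By reflexivity, the pair
  $\big(M_t(z),M_t(b(z,z))\big)$ converges weakly in $X\times Y$, along a
  sub-sequence $\{t_n\}$, to some $(\zm,q)$. The maps $b(\cdot,\zm)$ and
  $b(\zm,\cdot)$ are linear and bounded, so they commute with $M_t$ and preserve
  weak convergence. Therefore
  \begin{align*}
    M_{t_n}\big(b(z',z')\big)
    &=M_{t_n}\big(b(z,z)\big)-b\big(M_{t_n}(z),\zm\big)
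      -b\big(\zm,M_{t_n}(z)\big)+b(\zm,\zm)\\
    &\wto q-b(\zm,\zm)=:r.\qedhere
  \end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Extracting the sub-sequence}

We apply Lemma~\ref{lem:rule} with $X=V\times V'$, $Y=W\times\R\times\R$,
$z=(\bv,\bff)$, and
\begin{equation*}
  b\big((\bu,\bg),(\bw,\bh)\big):=
  \big(\bu\otimes\bw,\ \nu(\nabla\bu,\nabla\bw),\ \dual{\bg}{\bw}\big).
\end{equation*}
Its hypotheses hold by~\eqref{eq:force}, \eqref{eq:product}
and~\eqref{eq:estimate}. Write $\zm=(\vm,\fm)$ and
$r=\big(\reyn,\varepsilon,\flux\big)$. Then $M_{t_n}(\bv)\wto\vm$ in $V$ and
$M_{t_n}(\bff)\wto\fm$ in $V'$. The components of $r$ are the limits of the
averages of $\bv'\otimes\bv'$, $\nu\|\nabla\bv'\|^2$ and $\dual{\bff'}{\bv'}$, so
that $\varepsilon\ge0$. Finally,
\begin{align}
  \label{eq:lim1}
  M_{t_n}(\bv\otimes\bv)&\wto\vm\otimes\vm+\reyn\qquad\text{in }W,\\
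  \label{eq:lim2}
  \nu M_{t_n}\big(\|\nabla\bv\|^2\big)&\to\nu\|\nabla\vm\|^2+\varepsilon,\\
  \label{eq:lim3}
  M_{t_n}\big(\dual{\bff}{\bv}\big)&\to\dual{\fm}{\vm}+\flux.
\end{align}

\subsection{Reynolds equations, energy balance and dissipation}

\textsl{Items i) and iii).} The divergence is bounded from $W$ to
$L^{3/2}(\Omega)^3$. Applying it to~\eqref{eq:lim1} and
using~\eqref{eq:identities}, we get, weakly in $L^{3/2}(\Omega)^3$,
\begin{equation*}
  M_{t_n}\big((\bv\cdot\nabla)\,\bv\big)=\nabla\cdot M_{t_n}(\bv\otimes\bv)
  \wto(\vm\cdot\nabla)\,\vm+\nabla\cdot\reyn=:\bB.
\end{equation*}
This proves iii) and, since $W\hookrightarrow L^3(\Omega)^9$, completes i).

\medskip

\noindent\textsl{Item ii).} By~\eqref{eq:estimate}, the last term
of~\eqref{eq:momentum} is $O(t^{-1/2})$. Letting $t=t_n\to+\infty$ gives
\begin{equation}
  \label{eq:Rweak}
  \nu(\nabla\vm,\nabla\bphi)+\big((\vm\cdot\nabla)\,\vm+\nabla\cdot\reyn,\bphi\big)
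  =\dual{\fm}{\bphi}
\end{equation}
for $\bphi\in\mathcal V$, and then for $\bphi\in V$ by density, because
$V\hookrightarrow L^3(\Omega)^3$. This is the weak form of~\eqref{eq:R}. (For the
pressure, extend $\fm$ to an element of $H^{-1}(\Omega)^3$ and recall that an
element of $H^{-1}(\Omega)^3$ vanishing on $V$ is the gradient of a function in
$L^2(\Omega)$, see~\cite[Ch.~I, Sec.~2]{GR}.)

\medskip

\noindent\textsl{Item iv).} Take $\bphi=\vm$ in~\eqref{eq:Rweak} and
use~\eqref{eq:identities} and iii).

\medskip

\noindent\textsl{Item v).} Discard the non-negative term $\|\bv(t)\|^2/(2t)$
in~\eqref{eq:energy} and let $t=t_n\to+\infty$. By~\eqref{eq:lim2}
and~\eqref{eq:lim3},
\begin{equation*}
  \nu\|\nabla\vm\|^2+\varepsilon\le\dual{\fm}{\vm}+\flux.
\end{equation*}
Subtracting iv) gives v).

\medskip

\noindent\textsl{Item vi).} Since
$\|M_t(\bff)-\widetilde\bff\|_{V'}^2\le M_t(\|\bff-\widetilde\bff\|_{V'}^2)\to0$,
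we have $\fm=\widetilde\bff$. The hypothesis thus reads
$M_t(\|\bff'\|_{V'}^2)\to0$, and the Cauchy--Schwarz inequality yields
\begin{equation*}
  \big|M_{t_n}\big(\dual{\bff'}{\bv'}\big)\big|^2
  \le M_{t_n}\big(\|\bff'\|_{V'}^2\big)\,M_{t_n}\big(\|\nabla\bv'\|^2\big)
  \to0\cdot\frac\varepsilon\nu=0.
\end{equation*}
Hence $\flux=0$, and v) becomes $0\le\varepsilon\le(\nabla\cdot\reyn,\vm)$. The
proof is complete. \qed

\section{On the role of the hypotheses}
\label{sec:examples}

A finite combination $\bv$ of fields in $\mathcal V$, with coefficients depending
smoothly on $t\ge0$, is a global weak solution for the force
$\bff:=\bv_t+(\bv\cdot\nabla)\,\bv-\nu\Delta\bv$. We build two examples in this
way. Let $\chi\in\mathcal D(\Omega)$ be equal to $1$ on some ball, and set
\begin{equation*}
  \bw:=\curl\Big(\frac{\chi}{2}\,(x_3^2,0,x_2^2)\Big)\in\mathcal V,\qquad
  \bN:=(\bw\cdot\nabla)\,\bw.
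\end{equation*}
On that ball $\bw=(x_2,x_3,0)$ and $\bN=(x_3,0,0)$, so neither $\bw$ nor
$\curl\bN$ vanishes identically.

\begin{example}[Unbounded kinetic energy]
  Let $0\ne\eta\in\mathcal D(0,1)$ and $\bv(t):=\sum_{k\ge1}k\,\eta(t-2^k)\,\bw$.
  Then $\|\bff(t)\|_{V'}\le Ck^2$ on $[2^k,2^k+1]$, and $\bff$ vanishes outside
  these intervals. Hence $\int_0^t\|\bff\|_{V'}^2\,ds=O(\log^5t)$, and
  Theorem~\ref{thm:main} applies, including item~vi) with
  $\widetilde\bff=\mathbf{0}$. However, $\sup_t\|\bv(t)\|=+\infty$. The uniform
  energy bound is therefore false in the setting of Theorem~\ref{thm:main}.
\end{example}

\begin{example}[A non-dissipative Reynolds stress]
  Let $\ba:=-\curl\curl\bN\in\mathcal V$ and $\bv(t):=\ba+\sqrt2\,(\cos t)\,\bw$.
  The force is smooth and periodic in time, so it belongs to
  $L^2_{uloc}(\R_+;V')$. Along any sequence of times we find $\vm=\ba$ and
  $\reyn=\bw\otimes\bw$, whence
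  \begin{equation*}
    (\nabla\cdot\reyn,\vm)=(\bN,\ba)=-\|\curl\bN\|^2<0.
  \end{equation*}
  Thus the flux term in v) cannot be omitted. This gives a negative answer to the
  question, raised in the introduction of~\cite{BL}, whether $\reyn$ is
  dissipative for general unsteady forces.
\end{example}

\end{document}
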